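\documentclass[11pt]{article}
\usepackage[hmargin=1.3in, vmargin=1.3in]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\swapnumbers
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newcommand{\pgph}{\par\medskip\noindent\refstepcounter{Thm}\textbf{\theThm}\ \ }
\numberwithin{equation}{section}

\DeclareMathOperator{\colim}{colim}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\Ar}{\C^{\mathbf 2}}
\newcommand{\Ll}{\mathsf L}
\newcommand{\Rr}{\mathsf R}
\newcommand{\Map}{\text{-}\mathbf{Map}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\cnt}{$(\sharp)$}

\begin{document}

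\title{The small object argument without small objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garner's small object argument builds the free natural weak factorisation
system on any small category of maps in a cocomplete category whose objects
are all presentable, or all bounded. We reach the same conclusion from a
single, strictly weaker hypothesis. For categories with enough projectives our
hypothesis is necessary as well as sufficient, and reduces to a count: each
object $A$ must, for some infinite $\lambda$, admit at most $\lambda$ maps into
a coproduct of $\lambda$ copies of itself. We also answer a question of Garner,
by exhibiting a free natural weak factorisation system on a complete and
cocomplete category which is not algebraically-free.
\end{abstract}

\section{Introduction}
Most weak factorisation systems are specified by naming a few left maps, and
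taking as right maps those which lift against them. The factorisations are then
supplied by Quillen's \emph{small object argument} \cite{Quillen}, which
repeatedly adjoins solutions to lifting problems. Since each new solution may
create new problems, something is needed to bring the process to an end; and
this is the task of the smallness hypothesis from which the argument takes its
name.

In \cite{Garner}, Garner refined this process so that its output is a
\emph{natural weak factorisation system} (n.w.f.s.) in the sense of Grandis and
Tholen \cite{GT}, a structure now also called an algebraic weak factorisation
system. His theorem concerns a cocomplete category $\C$ in which every object
is presentable, or else every object is bounded. It says that each small
category $\J$ of maps in $\C$ generates an n.w.f.s.\ which is both
\emph{free}, meaning that it has a universal property among n.w.f.s.'s, and
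\emph{algebraically-free}, meaning that its right maps are the maps with chosen
liftings against $\J$.

The theorem has since been extended in several ways. Bourke and Garner
\cite{BG} allow $\J$ to be a double category when $\C$ is locally presentable;
L\'opez Franco \cite{LF} and van den Berg, Bourke and Seip \cite{BBS} treat
double categories over more general bases; van den Berg \cite{Berg} gives a
constructive version for chains of any one limit length; and Cavallo and
Sattler \cite{CS} ask for smallness only along chains in a chosen class of
maps. In each of these results the domains of the generators are still small:
mapping out of them preserves the colimits of all suitable chains of some fixed
length.

The theory of set functors suggests that this is more than one should need.
There, the existence of free algebras is governed by cardinal fixed points
rather than by rank \cite{Koubek, TAKR, AT}. The result closest to our concerns
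is that of Ad\'amek, Milius, Bowler and Levy \cite{AMBL}: apart from degenerate
cases, two monads on $\Set$ have a coproduct just when they have arbitrarily
large common fixed points.

In this paper we show that the small object argument obeys a law of the same
kind. We first prove Garner's theorem, along with its double-categorical form,
under a hypothesis which follows from either of his, but which can hold when
the domain of a generator is not small even relative to its own cell complexes.
We then show that, for a cocomplete $\C$ with enough projectives, the
conclusion of his theorem holds \emph{if and only if} for every object $A$
there is an infinite cardinal $\lambda$ with
\[
|\C(A,\lambda\cdot A)|\leqslant\lambda ,
\]
where $\lambda\cdot A$ is the coproduct of $\lambda$ copies of $A$. This
settles the matter for, among others, all categories monadic over $\Set$, with
or without rank. In the absence of projectives the inequality remains necessary
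but is no longer sufficient, and there we do not obtain an exact criterion.

Finally, we take up the question left open in \cite[Remark 3.10]{Garner}: must
a free n.w.f.s.\ be algebraically-free? For monads on a complete, locally small
category the corresponding implication is a theorem of Kelly
\cite[\S22]{Kelly}. We show that for n.w.f.s.'s it holds whenever either $\C$
or $\C^{\mathrm{op}}$ satisfies our hypothesis; but that it is false in
general, even for a single generating map in a complete and cocomplete category
with enough projectives.

\section{Notions of generation}
In this section we fix our notation and record the results that we shall quote.
We assume the axiom of choice, and take smallness to refer to a fixed
Grothendieck universe. The category $\C$ is always locally small, ordinals and
cardinals are small, and limit ordinals are non-zero.

\pgph\label{nwfs}
A functorial factorisation on $\C$ writes each $f\colon X\to Y$ as
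$Rf\circ Lf\colon X\to Kf\to Y$, and assigns to each square
$(u,v)\colon f\to g$ a map $K(u,v)\colon Kf\to Kg$. An \emph{n.w.f.s.}\
$(\Ll,\Rr)$ is a functorial factorisation with natural maps
$\sigma_f\colon Kf\to KLf$ and $\pi_f\colon KRf\to Kf$ such that
\begin{gather*}
\sigma_f\, Lf=LLf,\quad RLf\,\sigma_f=1,\quad K(1,Rf)\,\sigma_f=1,\quad
\sigma_{Lf}\,\sigma_f=K(1,\sigma_f)\,\sigma_f,\\
Rf\,\pi_f=RRf,\quad \pi_f\,LRf=1,\quad \pi_f\,K(Lf,1)=1,\quad
\pi_f\,\pi_{Rf}=\pi_f\,K(\pi_f,1),\\
\sigma_f\,\pi_f=\pi_{Lf}\,K(\sigma_f,\pi_f)\,\sigma_{Rf}.
\end{gather*}
The first line makes $L$ into a comonad $\Ll$ on $\Ar$, the second makes $R$
into a monad $\Rr$, and the third is the distributivity axiom. Coalgebras
$(j,s)$ and algebras $(g,p)$ form categories $\Ll\Map$ and $\Rr\Map$, and a
square $(h,k)\colon j\to g$ from a coalgebra to an algebra has the canonical
filler $p\,K(h,k)\,s$. The retracts of $\Ll$-maps and of $\Rr$-maps form a
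plain weak factorisation system \cite[Remark 2.17]{Garner}. Any strong (that
is, orthogonal) factorisation system yields an n.w.f.s.\ whose $\Ll$-maps and
$\Rr$-maps are the members of its two classes.

A \emph{morphism} $\tau\colon(\Ll,\Rr)\to(\Ll',\Rr')$ is a natural family
$\tau_f\colon Kf\to K'f$ with $\tau_f\,Lf=L'f$ and $R'f\,\tau_f=Rf$, such that
\begin{equation}\label{morphism}
\sigma'_f\,\tau_f=\tau_{L'f}\,K(1,\tau_f)\,\sigma_f
\qquad\text{and}\qquad
\tau_f\,\pi_f=\pi'_f\,K'(\tau_f,1)\,\tau_{Rf}.
\end{equation}
It induces functors $\tau_*\colon\Ll\Map\to\Ll'\Map$ and
$\tau^*\colon\Rr'\Map\to\Rr\Map$, given by $(j,s)\mapsto(j,\tau_js)$ and
$(g,p)\mapsto(g,p\tau_g)$.

\pgph
Let $I\colon\J\to\Ar$ be a functor, and write $Ia\colon A_a\to B_a$. A
\emph{lifting problem} for a map $g$ is a triple $(a,h,k)$ with $a\in\J$ and
$(h,k)\colon Ia\to g$. An object of $\J^\pitchfork$ is a map $g$ with a filler
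$\phi(a,h,k)$ for each lifting problem, such that
\begin{equation}\label{horizontal}
\phi(a',hr,kt)=\phi(a,h,k)\,t
\end{equation}
whenever $(r,t)$ is the image of an arrow $a'\to a$. The morphisms are the
squares which preserve the fillers. We also allow $\J$ to be the category of
vertical arrows and squares of a \emph{double category of maps}, that is, of a
double category over that of commutative squares in $\C$. In this case the
objects of $\J^\pitchfork$ must further satisfy
\begin{equation}\label{vertical}
\phi(ba,h,k)=\phi\bigl(b,\phi(a,h,k\,Ib),k\bigr)
\end{equation}
for each vertical composite $ba$.

\begin{Defn}[\cite{Garner, BG}]
An n.w.f.s.\ $(\Ll,\Rr)$ with a functor $\eta\colon\J\to\Ll\Map$ over $\Ar$ is
\emph{free} on the category $\J$ if, for every n.w.f.s.\ $(\Ll',\Rr')$, each
functor $\J\to\Ll'\Map$ over $\Ar$ is $\tau_*\eta$ for a unique morphism
$\tau$. It is \emph{algebraically-free} if the functor
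$\Rr\Map\to\J^\pitchfork$ given by the canonical fillers is invertible. A
double category of maps \emph{cofibrantly generates} $(\Ll,\Rr)$ if there is an
isomorphism $\Rr\Map\cong\J^\pitchfork$ over $\Ar$ which respects the vertical
composition on each side.
\end{Defn}

The existence statement below is \cite[Proposition 13]{Bourke}, and rests on
\cite[Theorem 6]{BG}; see also \cite[\S2.1]{BBS}. For an ordinary category, the
functor $\eta$ is the transpose of the isomorphism
$\Rr\Map\cong\J^\pitchfork$ under \cite[Proposition 20]{BG}, and freeness is
\cite[Theorem A.1]{Garner}.

\begin{Prop}\label{criterion}
A double category of maps cofibrantly generates an n.w.f.s.\ just when
$\J^\pitchfork\to\Ar$ has a left adjoint. A category of maps has an
algebraically-free n.w.f.s.\ under exactly the same condition, and this
n.w.f.s.\ is then free.
\end{Prop}

We shall also use Freyd's theorem that a complete, locally small category with
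a weakly initial set of objects has an initial object \cite[\S V.6]{CWM}, and
Lambek's lemma that the structure map of an initial algebra for an endofunctor
is invertible \cite{Lambek}.

\section{Constructing free n.w.f.s.'s without smallness}

\pgph
From now on $\C$ is cocomplete unless we say otherwise. Garner's theorem
\cite[Theorem 4.4]{Garner} assumes one of the following two conditions.
\begin{itemize}
\item[(*)] For each object $A$ there is a regular $\kappa$ such that $\C(A,-)$
preserves $\kappa$-filtered colimits.
\item[(\dag)] There is a proper, well-copowered strong factorisation system
$(\E,\M)$ on $\C$, and for each $A$ there is a regular $\kappa$ such that
$\C(A,-)$ preserves $\kappa$-filtered unions of $\M$-subobjects.
\end{itemize}
Our replacement tests $A$ only against objects of limited size built from $A$
itself. For an infinite cardinal $\lambda$, let $\spn A_\lambda$ be the closure
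of $A$ under colimits of non-empty diagrams with at most $\lambda$ arrows. By a
\emph{chain} we mean an ordinal-indexed diagram $(X_\alpha)$, with connecting
maps $x_{\alpha\beta}$, such that $X_\gamma=\colim_{\alpha<\gamma}X_\alpha$ at
each limit $\gamma$.
\begin{itemize}
\item[(\ddag)] For each object $A$ there are arbitrarily large cardinals
$\lambda$ such that:
\begin{enumerate}[(a)]
\item $|\C(A,X)|\leqslant\lambda$ for all $X\in\spn A_\lambda$;
\item for each chain $(X_\alpha)_{\alpha<\lambda^+}$ in $\spn A_\lambda$, there
is a limit $\gamma<\lambda^+$ such that every map $A\to X_\gamma$ factors
through some $x_{\alpha\gamma}$ with $\alpha<\gamma$.
\end{enumerate}
\end{itemize}
We shall compare it with a condition which mentions no chains at all.
\begin{itemize}
\item[\cnt] For each object $A$ there is an infinite cardinal $\lambda$ with
$|\C(A,\lambda\cdot A)|\leqslant\lambda$.
\end{itemize}

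\pgph
Call $P$ \emph{projective} if $\C(P,-)$ takes strong epimorphisms to
surjections, and say that $\C$ has \emph{enough projectives} if every object
receives an epimorphism, not necessarily strong, from a projective. This holds
whenever some faithful right adjoint from $\C$ to a power of $\Set$ takes
strong epimorphisms to surjections. So it holds in every category monadic over
a power of $\Set$, and in $\mathbf{Top}$, $\mathbf{Haus}$ and
$\mathbf{TopGrp}$.

Here is our main result.

\begin{Thm}\label{main}
Let $\C$ be a cocomplete category.
\begin{enumerate}[\upshape(1)]
\item If $\C$ satisfies {\upshape(\ddag)}, then the free n.w.f.s.\ on any small
category over $\Ar$ exists and is algebraically-free; and every small double
category of maps cofibrantly generates an n.w.f.s.
\item Each of {\upshape(*)} and {\upshape(\dag)} implies {\upshape(\ddag)}.
\item If $\C$ has enough projectives, then \cnt\ implies {\upshape(\ddag)}.
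\item If the free n.w.f.s.\ on each coproduct injection $A\to A+A$ exists, then
$\C$ satisfies \cnt.
\end{enumerate}
\end{Thm}

Parts (1) and (2) contain Garner's theorem, and \S\ref{nosmall} shows that they
go strictly further. A single map may be viewed either as a category of maps or
as a double category with one non-identity vertical arrow, with the same
$\J^\pitchfork$. So parts (1), (3) and (4), with Proposition \ref{criterion},
give:

\begin{Thm}\label{exact}
For a cocomplete category $\C$ with enough projectives, the following are
equivalent.
\begin{enumerate}[\upshape(i)]
\item The free n.w.f.s.\ on each single map exists.
\item The free n.w.f.s.\ on each small category over $\Ar$ exists and is
algebraically-free.
\item Each small double category of maps cofibrantly generates an n.w.f.s.
\item $\C$ satisfies {\upshape(\ddag)}.
\item $\C$ satisfies \cnt.
\end{enumerate}
\end{Thm}

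We prove part (1) of Theorem \ref{main} in this section, parts (2) and (3) in
the next, and part (4) in Section \ref{necessity}.

\pgph\label{chain}
Fix a small category or double category of maps $\J$, and a map
$f\colon X\to Y$. We build a chain of objects $f_\alpha\colon X_\alpha\to Y$
over $Y$, indexed by all ordinals. It is an algebraic chain in the manner of
Koubek and Reiterman \cite{KR}; compare \cite{BBS}. We put $f_0=f$ and take
colimits at limit stages. The object $X_{\alpha+1}$ is universal among those
equipped with a map $x_{\alpha,\alpha+1}$ from $X_\alpha$, and with a map
$\phi_\alpha(a,h,k)$ from $B_a$ for each lifting problem $(a,h,k)$ for
$f_\alpha$, subject to all equations of the forms
\begin{align}
\phi_\alpha(a,h,k)\,Ia&=x_{\alpha,\alpha+1}\,h,\label{e1}\\
\phi_\alpha(a',hr,kt)&=\phi_\alpha(a,h,k)\,t,\label{e2}\\
\phi_\alpha(a,x_{\beta\alpha}h,k)&=x_{\beta+1,\alpha+1}\,\phi_\beta(a,h,k),
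\label{e3}\\
\phi_\alpha\bigl(b,x_{\beta+1,\alpha}\,\phi_\beta(a,h,k\,Ib),k\bigr)
&=x_{\beta+1,\alpha+1}\,\phi_\beta(ba,h,k).\label{e4}
\end{align}
Here $(r,t)$ is as in \eqref{horizontal}. In the last two lines $\beta<\alpha$,
and the triple on the right is a lifting problem for $f_\beta$; the last line
is present only for a double category. The maps $f_\alpha$ and $k$ satisfy
these equations, and so induce $f_{\alpha+1}$ with
$f_{\alpha+1}\,\phi_\alpha(a,h,k)=k$.

\begin{Prop}\label{stop}
Let $\gamma$ be a limit ordinal such that, for all $a\in\J$, the function
\begin{equation}\label{compare}
\colim_{\alpha<\gamma}\C(A_a,X_\alpha)\to\C(A_a,X_\gamma)
\end{equation}
is bijective. Then $f_\gamma$ underlies a free object of $\J^\pitchfork$ on
$f$.
\end{Prop}
\begin{proof}
By surjectivity, each lifting problem for $f_\gamma$ is
$(a,x_{\alpha\gamma}h,k)$ for some $\alpha<\gamma$ and some lifting problem
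$(a,h,k)$ for $f_\alpha$. We put
\[
\phi(a,x_{\alpha\gamma}h,k)=x_{\alpha+1,\gamma}\,\phi_\alpha(a,h,k).
\]
This is well-defined by injectivity and \eqref{e3}, and is a filler by
\eqref{e1}. It satisfies \eqref{horizontal} by \eqref{e2}, and \eqref{vertical}
by \eqref{e4} with $\alpha=\beta+1$.

Now let $(g,\psi)\in\J^\pitchfork$ and $(u,v)\colon f\to g$. By induction there
is a unique cocone $(u_\alpha)_{\alpha\leqslant\gamma}$ with
\[
u_0=u,\qquad gu_\alpha=vf_\alpha,\qquad
u_{\alpha+1}\,\phi_\alpha(a,h,k)=\psi(a,u_\alpha h,vk).
\]
Indeed, the data prescribed for $u_{\alpha+1}$ respect \eqref{e1} since $\psi$
gives fillers, \eqref{e2} by \eqref{horizontal}, \eqref{e3} by the inductive
hypothesis, and \eqref{e4} by that hypothesis and \eqref{vertical}. A square
$(w,v)\colon f_\gamma\to g$ with $wx_{0\gamma}=u$ preserves fillers just when
the maps $wx_{\alpha\gamma}$ satisfy the displayed equations, and so just when
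$w=u_\gamma$.
\end{proof}

By Propositions \ref{criterion} and \ref{stop}, the next result completes the
proof of Theorem \ref{main}(1).

\begin{Prop}
If $\C$ satisfies {\upshape(\ddag)}, then there is a limit ordinal $\gamma$ for
which all the functions \eqref{compare} are bijective.
\end{Prop}
\begin{proof}
Let $\mathcal S$ consist of those objects among the $A_a$ and $B_a$ which admit
a map to some $X_\alpha$. Choose $\delta_0$ so large that they all map to
$X_{\delta_0}$, and put $G=X_{\delta_0}+\sum_{S\in\mathcal S}S$. Take an
infinite $\lambda$ as in (\ddag) for $G$, at least as large as $|\delta_0|$, as
the number of arrows of $\J$, and as all the sets $\C(B_a,Y)$ and
$\C(A_a,X_\beta)$ with $\beta<\delta_0$.

If $\alpha\geqslant\delta_0$, then every summand of $G$ maps to $X_\alpha$ by
way of $X_{\delta_0}$. This has two consequences. First, for $S\in\mathcal S$
the set $\C(S,X_\alpha)$ is a retract of $\C(G,X_\alpha)$, naturally in
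$\alpha\geqslant\delta_0$. Secondly, for any family $(S_n)_{n\in N}$ in
$\mathcal S$, the object $X_\alpha+\sum_nS_n$ is a retract of
$X_\alpha+N\cdot G$.

We show by induction that $X_\alpha\in\spn G_\lambda$ for
$\delta_0\leqslant\alpha<\lambda^+$. The class $\spn G_\lambda$ is closed under
retracts, so contains $X_{\delta_0}$; and limit stages are clear. Suppose the
claim holds up to and including $\alpha$. By (a), the first consequence above
and the choice of $\lambda$, each $f_\beta$ with $\beta\leqslant\alpha$ has at
most $\lambda$ lifting problems. So there are at most $\lambda$ equations
\eqref{e1}--\eqref{e4}, and $X_{\alpha+1}$ is a coequaliser of a pair
\[
X_\alpha+\sum_{n}S_n\rightrightarrows X_\alpha+\sum_{(a,h,k)}B_a ,
\]
where $S_n$ is the domain of the $n$th equation. The $S_n$ and $B_a$ occurring
here map to $X_{\alpha+1}$, and so lie in $\mathcal S$. By the second
consequence both objects are in $\spn G_\lambda$, whence so is $X_{\alpha+1}$.

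For $\delta_0\leqslant\alpha<\lambda^+$ there are thus at most $\lambda$ pairs
of maps $G\to X_\alpha$. As $\lambda^+$ is regular, we can find $\alpha'$ with
$\alpha<\alpha'<\lambda^+$ such that any pair which becomes equal at some stage
below $\lambda^+$ is already equal at stage $\alpha'$. Define $\delta_\xi$ for
$\xi<\lambda^+$ by $\delta_{\xi+1}=\delta_\xi'$, taking suprema at limits.
Applying (b) to the chain $(X_{\delta_\xi})$ gives a limit $\xi$ such that, for
$\gamma=\delta_\xi$, the function
$\colim_{\alpha<\gamma}\C(G,X_\alpha)\to\C(G,X_\gamma)$ is surjective. It is
injective by the choice of the $\delta_\xi$. If $A_a\in\mathcal S$, then
\eqref{compare} is a retract of this bijection; and otherwise both its sides
are empty.
\end{proof}

\section{From smallness, or from counting, to (\ddag)}

\pgph\label{present}
Strong epimorphisms include the regular ones, and are closed under composition
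and coproducts. Hence each $X\in\spn A_\lambda$ receives a strong epimorphism
from some $N\cdot A$ with $0<|N|\leqslant\lambda$.

Now let $(X_\alpha)_{\alpha<\lambda^+}$ be a chain in $\spn A_\lambda$. Suppose
given an infinite cardinal $\mu\leqslant\lambda$ and a function
$\alpha\mapsto\alpha'>\alpha$ on $\lambda^+$. We define
$(\alpha_\xi)_{\xi<\mu}$ by $\alpha_0=0$ and $\alpha_{\xi+1}=\alpha_\xi'$, with
suprema at limits, and put $\gamma=\sup_\xi\alpha_\xi<\lambda^+$. Choosing
strong epimorphisms $N_\xi\cdot A\to X_{\alpha_\xi}$ with
$0<|N_\xi|\leqslant\lambda$, we obtain a strong epimorphism
\begin{equation}\label{cover}
N\cdot A\to X_\gamma,\qquad N=\textstyle\sum_{\xi<\mu}N_\xi .
\end{equation}
Writing $N_{\leqslant\xi}=\sum_{\zeta\leqslant\xi}N_\zeta$, its restriction to
$N_{\leqslant\xi}\cdot A$ factors through $X_{\alpha_\xi}$.

\begin{Prop}
Condition {\upshape(*)} implies {\upshape(\ddag)}.
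\end{Prop}
\begin{proof}
Let $A$ be $\kappa$-presentable, and let $\A$ be a skeleton of its closure
under colimits of size less than $\kappa$. This is a small full subcategory of
$\kappa$-presentable objects. Take any infinite $\lambda=\lambda^\kappa$ which
bounds the number of arrows of $\A$. Then (b) holds with $\gamma=\kappa$.

For (a), let $\mathcal X$ be the class of colimits of diagrams in $\A$ with at
most $\lambda$ arrows. By passing to the subgraphs of such a diagram of size
less than $\kappa$, we write each $X\in\mathcal X$ as a $\kappa$-filtered
colimit of at most $\lambda$ objects of $\A$. Therefore
$|\C(A',X)|\leqslant\lambda$ for all $A'\in\A$. Moreover this filtered diagram
is final in $\A/X$, so that $X$ is the colimit of $\A/X\to\C$. If now $D$ is a
diagram in $\mathcal X$ with at most $\lambda$ arrows, then $\colim D$ is the
colimit of the projection $\A\downarrow D\to\A\subseteq\C$, whose domain has at
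most $\lambda$ arrows. Hence $\spn A_\lambda\subseteq\mathcal X$.
\end{proof}

The next proof adapts an argument of Kelly \cite{Kelly}.

\begin{Prop}
Condition {\upshape(\dag)} implies {\upshape(\ddag)}.
\end{Prop}
\begin{proof}
Let $A$ be $\kappa$-bounded, and let $\mathcal Q$ be a representative set of
$\E$-quotients of the objects $\nu\cdot A$ with $\nu<\kappa$. Take any infinite
$\lambda=\lambda^\kappa$ which bounds $|\mathcal Q|$ and each $|\C(A,Q)|$ with
$Q\in\mathcal Q$. As $(\E,\M)$ is proper, any strong epimorphism
$N\cdot A\to X$ lies in $\E$. Then $X$ is the $\kappa$-filtered union of the
images of the $N'\cdot A$, for $N'\subseteq N$ of size less than $\kappa$; so
each map $A\to X$ factors through one of these images. If
$|N|\leqslant\lambda$ there are at most $\lambda$ of them, which proves (a).

Consider a chain as in (b). For each $\alpha$ there are at most
$\lambda^\kappa=\lambda$ maps $p\colon\nu\cdot A\to X_\alpha$ with
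$\nu<\kappa$. For each such $p$, the $\E$-parts of the maps $x_{\alpha\beta}p$
form a monotone sequence in a poset with at most $\lambda$ elements, and so are
eventually constant. Choose $\alpha'>\alpha$ below $\lambda^+$ so that all
these sequences are constant from $\alpha'$ on, and apply \S\ref{present} with
$\mu=\kappa$. By the regularity of $\kappa$, any $h\colon A\to X_\gamma$
factors through the image of $x_{\alpha_\xi\gamma}\,p$ for some $\xi$ and some
$p\colon\nu\cdot A\to X_{\alpha_\xi}$ with $\nu<\kappa$. Let $mq$ be the
$(\E,\M)$-factorisation of $x_{\alpha_\xi\alpha_{\xi+1}}p$. Then $q$ is also
the $\E$-part of $x_{\alpha_\xi\gamma}\,p$; and since $q$ is epimorphic, the
corresponding $\M$-part is $x_{\alpha_{\xi+1}\gamma}\,m$. So $h$ factors
through $X_{\alpha_{\xi+1}}$.
\end{proof}

\pgph\label{large}
We turn to \cnt, and first note that its cardinal can be taken as large as we
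please. Call $A$ \emph{thin} if any two parallel maps out of $A$ agree; for
such an $A$ every infinite $\lambda$ will do. If $A$ is not thin, then the
injections into any $N\cdot A$ are pairwise distinct. Given an infinite
$\theta$, let $\lambda$ be the cardinal which \cnt\ provides for
$\theta\cdot A$. Then
\[
|\lambda\times\theta|\leqslant|\C(A,(\lambda\times\theta)\cdot A)|
\leqslant|\C(\theta\cdot A,\lambda\cdot(\theta\cdot A))|\leqslant\lambda,
\]
so that $\lambda\geqslant\theta$ and $|\C(A,\lambda\cdot A)|\leqslant\lambda$.

The passage from counting to factorisation is made by the following result. It
is a variant of Koubek's argument with almost disjoint families \cite{Koubek},
and uses the tree familiar from the counting of types in model theory.

\begin{Prop}\label{tree}
Let $F\colon\Set\to\Set$ satisfy $|F\lambda|\leqslant\lambda$, where $\lambda$
is infinite, and let $\mu$ be the least cardinal with $\lambda^\mu>\lambda$. If
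$N=\sum_{\xi<\mu}N_\xi$ with $0<|N_\xi|\leqslant\lambda$, then each $t\in FN$
lies in the image of some $F(N_{\leqslant\xi})$.
\end{Prop}
\begin{proof}
The cardinal $\mu$ is infinite and at most $\lambda$, and the set $\Theta$ of
all functions $\xi\to\lambda$ with $\xi<\mu$ has $\lambda$ elements. For
$b\colon\mu\to\lambda$, define an injection $e_b\colon N\to N\times\Theta$ by
$e_b(n)=(n,b|_\xi)$ for $n\in N_\xi$. Since
$|F(N\times\Theta)|\leqslant\lambda<\lambda^\mu$, there are $b\neq c$ with
$F(e_b)(t)=F(e_c)(t)$. Let $q\colon N\times\Theta\to N$ send each $e_b(n)$ to
$n$, and everything else into $N_0$. Then $t=F(qe_b)(t)=F(qe_c)(t)$. If
$b(\xi)\neq c(\xi)$, then $e_c(n)$ is outside the image of $e_b$ for all
$n\notin N_{\leqslant\xi}$; and so $qe_c$ factors through $N_{\leqslant\xi}$.
\end{proof}

\begin{Prop}
If $\C$ has enough projectives, then \cnt\ implies {\upshape(\ddag)}.
\end{Prop}
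\begin{proof}
Given $A$, choose an epimorphism $e\colon P\to A$ with $P$ projective. Put
$G=P+A$, and define $F\colon\Set\to\Set$ by $FN=\C(P,N\cdot A)$. By
\S\ref{large}, there are arbitrarily large $\lambda$ with
$|\C(G,\lambda\cdot G)|\leqslant\lambda$. Since $A$ is a retract of $G$, any
such $\lambda$ satisfies
\[
|F\lambda|\leqslant|\C(G,\lambda\cdot A)|\leqslant|\C(G,\lambda\cdot G)|
\leqslant\lambda .
\]
Each $X\in\spn A_\lambda$ is a strong quotient of $\lambda\cdot A$, so that
$|\C(A,X)|\leqslant|\C(P,X)|\leqslant|F\lambda|\leqslant\lambda$. This gives
(a).

Consider a chain as in (b). As there are at most $\lambda$ maps
$p\colon P\to X_\alpha$, we may choose $\alpha'>\alpha$ below $\lambda^+$ such
that, whenever $x_{\alpha\beta}p$ factors through $e$ for some
$\beta<\lambda^+$, so does $x_{\alpha\alpha'}p$. Apply \S\ref{present} with the
$\mu$ of Proposition \ref{tree}, and let $h\colon A\to X_\gamma$. By
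projectivity, $he$ lifts along \eqref{cover} to an element of $FN$, which comes
from some $F(N_{\leqslant\xi})$. Thus $he=x_{\alpha_\xi\gamma}\,p$ for some
$p\colon P\to X_{\alpha_\xi}$. By the choice of $\alpha_{\xi+1}$, we have
$x_{\alpha_\xi\alpha_{\xi+1}}p=h'e$ for some $h'$. Cancelling $e$ gives
$h=x_{\alpha_{\xi+1}\gamma}\,h'$.
\end{proof}

\section{Free implies few maps}\label{necessity}
In this section we prove Theorem \ref{main}(4). Our hypothesis is only a
universal property, so to use it we need n.w.f.s.'s into which to map. For
monads this role is played by the monads $Z^{\C(-,Z)}$ \cite{Barr, Kelly}; and
in a category with products, monads give rise to n.w.f.s.'s \cite{Hebert}. We
adapt these ideas so as to use only coproducts.

\pgph
Fix objects $A$ and $Z$. Let $W(X)$ be the set of all functions
$\C(X,Z)\to\C(A,Z)$, and for $u\colon X\to X'$ and $w\in W(X)$ define
$u_*w\in W(X')$ by $(u_*w)(x)=w(xu)$. For $f\colon X\to Y$, put
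\[
K'f=X+\bigl(\C(A,Y)\times W(X)\bigr)\cdot A ,
\]
with injections $L'f\colon X\to K'f$ and $\spn{k,w}\colon A\to K'f$. We obtain
a functorial factorisation on setting $R'f\,\spn{k,w}=k$ and
$K'(u,v)\spn{k,w}=\spn{vk,u_*w}$. Each $x\colon X\to Z$ extends to a map
$x^f\colon K'f\to Z$ with $x^f\spn{k,w}=w(x)$. We define $\sigma'_f$ and
$\pi'_f$ by $\sigma'_f\,L'f=L'L'f$, $\pi'_f\,L'R'f=1$ and
\[
\sigma'_f\spn{k,w}=\spn{\spn{k,w},w},\qquad
\pi'_f\spn{k,w}=\spn{k,w^f},\quad\text{where }w^f(x)=w(x^f).
\]

\begin{Prop}\label{test}
These data form an n.w.f.s.\ $(\Ll',\Rr')$.
\end{Prop}
\begin{proof}
By composing with the injections, we find that
\begin{equation}\label{extend}
x^g\,K'(u,v)=(xu)^f,\qquad x^{L'f}\sigma'_f=x^f,\qquad
x^f\pi'_f=(x^f)^{R'f},
\end{equation}
where $(u,v)\colon f\to g$. On the first summand of its domain, each equation
required in \S\ref{nwfs} is immediate from the definitions; so we evaluate at
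$\spn{k,w}$. The two sides of the naturality square for $\sigma'$ give
$\spn{\spn{vk,u_*w},u_*w}$, and those for $\pi'$ give $\spn{vk,u_*(w^f)}$, by
the first identity in \eqref{extend}. The counit laws are clear, and the
remaining unit law follows from $x^fL'f=x$. Both sides of coassociativity give
$\spn{\spn{\spn{k,w},w},w}$. Both sides of associativity give
$\spn{k,\,x\mapsto w(x^f\pi'_f)}$, by the third identity. Both sides of
distributivity give $\spn{\spn{k,w^f},w^f}$, by the second.
\end{proof}

\begin{Prop}
If the free n.w.f.s.\ on the first injection $j\colon A\to A+A$ exists, then
$|\C(A,\lambda\cdot A)|\leqslant\lambda$ for some infinite $\lambda$.
\end{Prop}
\begin{proof}
Let $(\Ll,\Rr)$ be free by way of the $\Ll$-map $(j,s)$, and let
$i\colon A\to A+A$ be the second injection. Put $f=1_A$ and $U=\C(A,Kf)$. Each
$h\in U$ gives a square $(h,k_h)\colon j\to Rf$, with $k_h=[Rf\,h,1_A]$, and
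hence an element $c(h)=\pi_f\,K(h,k_h)\,s\,i$ of $U$.

We claim that for any $x\colon A\to Z$ and any function
$\omega\colon\C(A,Z)\to\C(A,Z)$, there is a map $u\colon Kf\to Z$ with
\begin{equation}\label{weak}
u\,Lf=x\qquad\text{and}\qquad u\,c(h)=\omega(uh)\quad\text{for all }h\in U.
\end{equation}
To see this, form the n.w.f.s.\ of Proposition \ref{test}. We have
$\omega\in W(A)$, and $s'=[L'j,\spn{i,\omega}]$ is an $\Ll'$-map structure on
$j$, since $R'j\,s'=1$, and since $\sigma'_js'i$ and $K'(1,s')s'i$ are both
$\spn{\spn{i,\omega},\omega}$. So there is a morphism $\tau$ with
$\tau_js=s'$. Put $u=x^f\tau_f$. Then $u\,Lf=x$; and by \eqref{morphism}, the
naturality of $\tau$ and \eqref{extend},
\[
u\,c(h)=x^f\pi'_f\,K'(\tau_fh,k_h)\,s'i
=(x^f)^{R'f}K'(\tau_fh,k_h)\spn{i,\omega}
=(uh)^j\spn{i,\omega}=\omega(uh).
\]

Now define $T\colon\Set\to\Set$ by $TN=\C(A,A+N\cdot A)$. Composition with the
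map $d=[Lf,(c(h))_{h\in U}]\colon A+U\cdot A\to Kf$ makes $U$ into a
$T$-algebra, which we show is weakly initial. Given $a\colon TN\to N$, let
$Z=A+N\cdot A$, let $x$ be the first injection, and let $\omega(t)$ be the
injection indexed by $a(t)$. Take $u$ as in \eqref{weak}, and define
$\chi\colon U\to N$ by $\chi(h)=a(uh)$. Then \eqref{weak} says that
$ud=1_A+\chi\cdot A$. Hence $\chi(dt)=a(udt)=a(T\chi(t))$ for all $t\in TU$,
and $\chi$ is a homomorphism.

The category of $T$-algebras is complete and locally small, so it has an
initial object $N$; and $N\cong TN$ by Lambek's lemma. If $N$ is infinite, we
take $\lambda=|N|$. If $N$ is finite, then two of the $|N|+1$ injections in
$TN$ coincide, so that $A$ is thin and any infinite $\lambda$ will do.
\end{proof}

\section{Free does not imply algebraically-free}
By Theorem \ref{main}, a free n.w.f.s.\ on a small category of maps is
algebraically-free whenever $\C$ satisfies (\ddag). We begin by observing that
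the dual hypothesis serves equally well, although it does not make free
n.w.f.s.'s exist. This covers the dual of any locally presentable category.

\begin{Prop}
Let $\C$ be any complete category such that $\C^{\mathrm{op}}$ satisfies
{\upshape(\ddag)}. Then an n.w.f.s.\ on $\C$ which is free on a category $\J$,
small or not, is algebraically-free on $\J$.
\end{Prop}
\begin{proof}
Let $(\Ll,\Rr)$ be free by way of $\eta$, and let $\K$ be a small category over
$\Ar$; all functors below are over $\Ar$. Write ${}^\pitchfork\K$ for the
category of maps with chosen left liftings against $\K$. The dual of Theorem
\ref{main}(1) provides $(\Ll',\Rr')$ and $\epsilon\colon\K\to\Rr'\Map$ such
that the canonical fillers give $\Ll'\Map\cong{}^\pitchfork\K$, and such that
each functor $\K\to\Rr\Map$ is $\tau^*\epsilon$ for a unique
$\tau\colon(\Ll,\Rr)\to(\Ll',\Rr')$. By freeness, $\tau\mapsto\tau_*\eta$
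identifies these morphisms with functors $\J\to{}^\pitchfork\K$, and so with
functors $\K\to\J^\pitchfork$. Since
$p\,K'(h,k)\,\tau_js=p\,\tau_g\,K(h,k)\,s$, the resulting bijection is
composition with $\Rr\Map\to\J^\pitchfork$. Taking $\K=\mathbf 1$ and
$\K=\mathbf 2$ shows that this functor is invertible.
\end{proof}

The rest of the section is devoted to showing that some such hypothesis is
needed.

\begin{Thm}\label{counter}
There are a complete, cocomplete, locally small category $\G$ with enough
projectives, and a map $j$ of $\G$, such that the free n.w.f.s.\ on $j$ exists
but is not algebraically-free.
\end{Thm}

\pgph
Consider a reflexive directed graph: there may be many edges between two
vertices, and each vertex has a specified \emph{degenerate} loop. Suppose that
the vertices form a poset with all non-empty joins, and that $x\leqslant y$
whenever there is an edge $x\to y$. A \emph{path} consists of an ordinal
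$\delta$, vertices $(x_\alpha)_{\alpha\leqslant\delta}$ and edges
$x_\alpha\to x_{\alpha+1}$ for $\alpha<\delta$, such that
$x_\gamma=\bigvee_{\alpha<\gamma}x_\alpha$ at each limit $\gamma$. An object of
$\G$ is such a graph with a set of \emph{marked} vertices, subject to the rule
that a path which starts at a marked vertex ends at one. A morphism is a map of
reflexive graphs preserving non-empty joins and marks.

Limits in $\G$ are computed on the sets of vertices, edges and marked vertices.
Any cocone factors through the subobject whose vertices are the non-empty joins
of vertices in its image, whose edges are the degenerate loops and the edges in
its image, and whose marks are inherited. The size of this subobject is bounded
in terms of the diagram alone, so $\G$ is cocomplete by Freyd's theorem. The
functor taking an object to its set of edges is faithful, and is represented by
a single edge $0\to1$ with unmarked ends. Since every morphism factors through
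its image, strong epimorphisms are surjective on edges. Thus $\G$ has enough
projectives.

\pgph
The terminal object $1$ is a single marked vertex. Let $D$ have two marked
vertices $0<1$ and one non-degenerate edge $0\to1$, and let $O$ have one marked
vertex and one non-degenerate loop $o$. Let $i\colon1\to D$ pick out $0$, let
$\ell\colon1\to O$ be the unique map, and let $\nabla\colon D+_1D\to D$ be the
codiagonal of $i$. Our generator is
\[
j=i+\nabla .
\]
Call $g\colon Z\to Y$ a \emph{covering} if it is right orthogonal to $i$. This
means that for each marked $z\in Z$, every edge out of $gz$ lifts to a unique
edge out of $z$.

A lifting problem against $j$ is a pair of problems, one against $i$ and one
against $\nabla$. A problem of either kind involves a marked vertex of $Z$,
whose degenerate loop then provides a problem of the other kind. So $g$ lifts
against $j$ just when it lifts against both $i$ and $\nabla$, which is to say,
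just when it is a covering. The fillers are then unique, so that
$\{j\}^\pitchfork$ is the full subcategory of $\G^{\mathbf 2}$ on the
coverings.

Let $\M$ be the class of maps right orthogonal to both $i$ and $\ell$. These
are the coverings in which any edge with marked source that lies over a loop is
itself a loop. Not every covering is in $\M$: add a non-degenerate loop at the
vertex $1$ of $D$, and send both non-degenerate edges to $o\in O$.

\begin{Prop}\label{ofs}
The class $\M$ is the right class of a strong factorisation system $(\E,\M)$ on
$\G$.
\end{Prop}
\begin{proof}
Fix $f\colon X\to Y$. Its factorisations $X\xrightarrow uZ\xrightarrow gY$ with
$g\in\M$ form a complete, locally small category, in which we shall find a
weakly initial set. Given such a factorisation, let $V$ be the set of ends of
those paths in $Z$ which start at $ux$ for some marked $x\in X$. Deleting the
loops from a path leaves a path with the same ends, so we need only consider
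paths without loops. Since $g\in\M$, the image in $Y$ of such a path again has
no loops; and since $g$ is a covering, the path is determined by this image
together with $x$. The paths without loops in $Y$ are strictly increasing, and
so form a set. Hence $|V|$ has a bound depending only on $X$ and $Y$.

Let $Z'$ have as vertices the non-empty joins of vertices from $V\cup u(X)$; as
edges, the degenerate loops, the edges of $u(X)$ and all edges of $Z$ with
source in $V$; and as marked vertices, the elements of $V$. Because paths can
be concatenated, this is an object of $\G$. The map $u$ factors through the
inclusion $Z'\to Z$, and the restriction of $g$ to $Z'$ lies in $\M$. As $g$ is
a covering, the size of $Z'$ is also bounded in terms of $X$ and $Y$.

So there is an initial factorisation $f=me$, and it remains to show that $e$ is
left orthogonal to each $g\in\M$. Given a square $(h,k)\colon e\to g$, let $g'$
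be the pullback of $g$ along $k$, and $e'$ the induced map with $g'e'=e$. Then
$mg'\in\M$. Fillers for the square correspond to sections $t$ of $g'$ with
$te=e'$. By initiality these are precisely the morphisms $(e,m)\to(e',mg')$, of
which there is exactly one.
\end{proof}

The point of the example is that the coverings outside $\M$ cannot be right
maps of any weak factorisation system for which $j$ is a left map.

\begin{Prop}\label{invisible}
If $(\mathcal L,\R)$ is a weak factorisation system on $\G$ in which every
$\R$-map is a covering, then $\R\subseteq\M$.
\end{Prop}
\begin{proof}
For a covering $p\colon W\to O$ and a marked $w\in W$, define marked vertices
$w^\alpha$ as follows. We put $w^0=w$, let $w^{\alpha+1}$ be the target of the
lifting of $o$ at $w^\alpha$, and take joins at limits. This sequence is
increasing, and so eventually constant. It is preserved by morphisms of
coverings over $O$.

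Factorise $\ell\colon1\to O$ as an $\mathcal L$-map $w\colon1\to W$ followed by
an $\R$-map $p\colon W\to O$, and let $\delta$ be least with
$w^{\delta+1}=w^\delta$. If $p'\colon W'\to O$ is any $\R$-map and $w'\in W'$
is marked, then lifting $w$ against $p'$ gives a map $W\to W'$ over $O$ which
sends $w$ to $w'$. Therefore
\begin{equation}\label{height}
(w')^{\delta+1}=(w')^\delta .
\end{equation}

Suppose that some $\R$-map is not in $\M$. Pulling it back along a suitable map
out of $O$, we obtain an $\R$-map $g\colon Z\to O$ and a marked $z\in Z$ with
$z^1\neq z$. The lifting of $o$ at $w^\delta$ is a non-degenerate loop of $W$.
Let $k\colon W\to O$ send this loop to $o$, and every other edge to the
degenerate loop. Let $W'\to W$ be the pullback of $g$ along $k$, and let
$p'\colon W'\to O$ be its composite with $p$. Then $p'\in\R$, and $w'=(w,z)$ is
marked.

For $\alpha<\delta$, the lifting of $o$ at $w^\alpha$ is not a loop, and so is
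made degenerate by $k$. It follows by induction that
$(w')^\alpha=(w^\alpha,z)$ for all $\alpha\leqslant\delta$. But at the next
step $k$ takes the value $o$, so that $(w')^{\delta+1}=(w^\delta,z^1)$. This
contradicts \eqref{height}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $(\Ll,\Rr)$ be the n.w.f.s.\ arising from Proposition \ref{ofs}. As
$j\in\E$, it has a unique $\Ll$-map structure $s$. Let $(\Ll',\Rr')$ be any
n.w.f.s.\ with an $\Ll'$-map structure $s'$ on $j$. The right maps of its
underlying weak factorisation system lift against $j$, and so are coverings. By
Proposition \ref{invisible}, each $R'f$ lies in $\M$. Hence there is a unique
$\tau_f\colon Kf\to K'f$ with $\tau_f\,Lf=L'f$ and $R'f\,\tau_f=Rf$.

Each remaining equation compares two fillers for a single square from an
$\E$-map to an $\M$-map, and therefore holds. For naturality in $f\to g$, the
square goes from $Lf$ to $R'g$. For the two equations \eqref{morphism}, it goes
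from $Lf$ to $R'L'f$, and from $LRf\circ Lf$ to $R'f$. For $\tau_js=s'$, it
goes from $j$ to $R'j$. Thus $(\Ll,\Rr)$ is free on $j$. It is not
algebraically-free, since its $\Rr$-maps are the $\M$-maps, whereas
$\{j\}^\pitchfork$ contains every covering.
\end{proof}

\section{Applications}
We finish by putting Theorem \ref{exact} to work, and by marking the limit of
its scope.

\pgph
Let $T$ be any monad on $\Set$. Its category $\C$ of algebras is cocomplete,
with enough projectives. If $\kappa$ is infinite and $A$ is generated by at
most $\kappa$ elements, then $|\C(A,\lambda\cdot A)|\leqslant|T\lambda|^\kappa$
for all $\lambda\geqslant\kappa$, with equality when $A$ is free on $\kappa$
elements. In view of \S\ref{large}, we obtain:

\begin{Prop}
The conclusion of Garner's theorem holds in the category of algebras for a
monad $T$ on $\Set$ if and only if, for every infinite $\kappa$, there is a
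$\lambda\geqslant\kappa$ with $|T\lambda|^\kappa\leqslant\lambda$.
\end{Prop}

For sup-lattices, frames and compact Hausdorff spaces we have
$|T\lambda|\geqslant2^\lambda$. So each of these categories contains a map on
which no free n.w.f.s.\ exists, by whatever method one might try to build it.

\pgph\label{nosmall}
Next we give a category in which the conclusion holds although smallness fails.
It is built from a set functor of a well-known kind; compare \cite{AT, AMBL}.
Let $FX$ consist of $\emptyset$ and those subsets of $X$ whose cardinality is
an infinite strong limit. For $u\colon X\to Y$, let $Fu$ send $S$ to $u(S)$ if
$u$ is injective on $S$, and to $\emptyset$ otherwise. Let $\C$ be the comma
category $F\downarrow\Set$, whose objects are triples $(X_0,X_1,FX_0\to X_1)$.

This category is cocomplete. The colimit of a diagram $(X^n)$ has
$X_0=\colim X_0^n$, and has for $X_1$ the pushout of
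$FX_0\leftarrow\colim FX^n_0\to\colim X^n_1$. Since $F$ preserves surjections,
every morphism factors through its componentwise image, so that strong
epimorphisms are componentwise surjective. The forgetful functor to
$\Set\times\Set$ has the left adjoint $(X_0,X_1)\mapsto(X_0,FX_0+X_1)$, and so
$\C$ has enough projectives.

Given $X\in\C$, choose an infinite strong limit $\theta\geqslant|X_0|,|X_1|$
and put $\lambda=2^\theta$. No strong limit lies above $\theta$ and at or below
$\lambda$, whence $|F\lambda|\leqslant\lambda^\theta=\lambda$. So both
components of $\lambda\cdot X$ have at most $\lambda$ elements, and
$|\C(X,\lambda\cdot X)|\leqslant\lambda^\theta=\lambda$. Thus \cnt\ holds, and
with it every condition of Theorem \ref{exact}.

On the other hand, let $A$ and $B$ represent $X\mapsto X_1$ and $X\mapsto X_0$
respectively, so that $\C(A,N\cdot B)=FN$. Given any limit ordinal $\delta$,
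choose a strong limit $\theta\geqslant|\delta|$. The objects
$(\theta\times\alpha)\cdot B$, for $0<\alpha<\delta$, form a chain of split
subobjects of their colimit $(\theta\times\delta)\cdot B$. The map from $A$
into this colimit given by $\theta\times\delta\in F(\theta\times\delta)$
factors through none of them. Split monomorphisms lie in the right class of any
proper factorisation system, so $\C$ satisfies neither (*) nor (\dag).
Moreover, every object admits a map from $A$, so that each step of this chain
is a pushout of a coproduct of copies of $A\to A+B$. This map therefore
generates an algebraically-free n.w.f.s.\ even though its domain is not small
relative to its own cell complexes.

\pgph
Lastly, the assumption of enough projectives cannot be removed from Theorem
\ref{exact}. The category of directed-complete posets and maps preserving
directed joins is cocomplete \cite{JMV}. Its coproducts are disjoint unions, so
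it satisfies \cnt\ with $\lambda=2^{|A|+\aleph_0}$. Let $j$ be the inclusion of
$0$ into $\{0<1\}$. An object of $\{j\}^\pitchfork$ with terminal codomain is a
directed-complete poset with an arbitrary function $x\mapsto x^+\geqslant x$.
If the algebraically-free n.w.f.s.\ on $j$ existed, there would be a free such
structure on one element $w$. Iterating the function from $w$, with joins at
limits, we would reach a fixed point at some stage $\delta$; and by freeness,
every element of every such structure would do so by stage $\delta$. This fails
for the element $0$ of the ordinal $\delta+2$, equipped with the function that
fixes the top element and takes successors elsewhere.

\end{document}
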